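\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rank}{rank}

\title{Units and the Coates--Kim bound for Selmer varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the bound of Coates and Kim for the Galois cohomology of the metabelian fundamental group of a curve with CM Jacobian. In place of Iwasawa modules, we use the units of a single number field and one minor of a matrix of power series. The inequality for Selmer varieties and the finiteness of rational points are then deduced.
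\end{abstract}

Fix a smooth proper geometrically connected curve $X/\Q$ whose genus $g$ is at least two, together with a base-point $b\in X(\Q)$. Let $S$ be a finite set of primes containing those of bad reduction, let $p\notin S$ be an odd prime, and put $T=S\cup\{p,\infty\}$. We write $G=\Gal(\bar\Q/\Q)$ and $G_T=\Gal(\Q_T/\Q)$, where $\Q_T$ is the largest extension of $\Q$ unramified outside $T$.

Kim's method (\cite{kim1}, \cite{kim2}) studies $X(\Q)$ through the $\Q_p$-pro-unipotent \'etale fundamental group $U$ of $X_{\bar\Q}$ based at $b$. Using superscripts for the descending central series, we consider the metabelian quotient
$$W=U/[U^2,U^2]$$
and put
$$W_n=W/W^{n+1},\qquad Z_n=W^n/W^{n+1}.$$
Thus $Z_1$ is the Tate module $V=T_pJ\otimes\Q_p$ of the Jacobian $J$ of $X$. The $W_n$-torsors that are unramified outside $T$ and crystalline at $p$ are classified by the {\em Selmer variety}
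$$H^1_f(G,W_n)\subset H^1(G_T,W_n).$$
It maps algebraically to $W_n^{DR}/F^0$, the quotient of the De Rham realization of $W_n$ by the zeroth step of its Hodge filtration. The aim is to show that the image is not Zariski dense.

Assume from now on that $J$ is isogenous over $\bar\Q$ to a product $\prod_iA_i$, where $A_i$ has complex multiplication by a CM field $K_i$ of degree $2\dim A_i$, and that $p$ splits completely in each $K_i$. These are the hypotheses of Coates and Kim \cite{CK}, and the following three statements are theirs.

\begin{thm}
For some constant $B$ depending only on $X$ and $T$, and for all $n\geq1$,
$$\sum_{i=1}^n\dim H^2(G_T,Z_i)\leq Bn^{2g-1}.$$
\end{thm}

\begin{cor}
The inequality
$$\dim H^1_f(G,W_n)<\dim W_n^{DR}/F^0$$
holds for all large $n$.
\end{cor}

\begin{cor}
The curve $X$ has only finitely many rational points.
\end{cor}

The purpose of this paper is to prove them more simply. We start as in \cite{CK}. Over a number field, $V$ is a sum of characters $\chi_1,\ldots,\chi_{2g}$, and one shows that the monomials in the $\chi_i$ with non-zero $H^2$ lie among the zeros of a power series. In op.\ cit., this series annihilates the unramified Iwasawa module of the $p$-power division tower of $J$, and is supplied by two results of Greenberg. The passage from $H^2$ to that module uses local and global duality, weights in crystalline cohomology, and a theorem of Bogomolov. To count the zeros, the relations among the $\chi_i$ are then controlled by means of the Serre group.

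The later work known to us either quotes the theorem or again rests on a torsion Iwasawa module. Ellenberg and Hast \cite{EH} and Dogra \cite{dogra} take theorem 0.1 as an input. Martin \cite{martin} combines the method of \cite{CK} with equidistribution to treat the whole of $U$ in the CM case, with no splitting condition on $p$. Zehavi \cite{zehavi} proves the dimension inequality for $U$ without any CM hypothesis, using non-commutative Iwasawa theory and completed enveloping algebras.

The argument here has three steps. We give each $\chi_i$ its own variable, ignoring all relations among them, and note that in the resulting family $\dim H^2$ is a constant minus the rank of a matrix of power series (lemma 1.2). The family contains a finite-order twist of the cyclotomic character at which the unit theorem forces $H^2=0$ (lemma 1.3). A minor that is non-zero at this one point is the series we need, and its zeros are counted by reduction modulo $p$ (lemma 2.1). None of the tools listed above is invoked. The deepest input is Tate's Euler characteristic formula, which \cite{CK} also uses. We need no Hall basis, either for the theorem or for its corollaries.

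The individual devices are not new. The matrix is the Alexander matrix of Fox \cite{fox}, whose relation to jumps in cohomology is classical in topology \cite{hironaka}. Lemma 1.3 is a finite-level form of Iwasawa's argument for the weak Leopoldt conjecture in the cyclotomic tower \cite{iwasawa}, and bounding generic cohomology by a specialization is a familiar principle (see \cite{greenberg}). Lemma 2.1 is a power series version of the Schwartz--Zippel lemma \cite{schwartz}, proved by the usual count of leading monomials. A similar reduction modulo $p$ occurs in \cite{zehavi}, section 1.2, where related ideas of Fu are acknowledged. Lemma 2.3 uses a specialization of the Magnus representation \cite{magnus}.

\section{Preliminaries on Galois characters}

For a number field $F\subset\Q_T$, put $G_{F,T}=\Gal(\Q_T/F)$, and let $\cO_{F,T}$ be its ring of $T$-integers. All cocycles and characters are continuous. We use three standard facts.

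\medskip

{\em The Euler characteristic formula} (\cite{jannsen}, lemma 2). Let $M$ be a finite-dimensional representation of $G_{F,T}$ over a finite extension $E$ of $\Q_p$. The numbers $h^i=\dim_EH^i(G_{F,T},M)$ are finite, and
\begin{equation}\tag{EC}
h^1-h^0-h^2=
\begin{cases}
\frac12[F:\Q]\dim M&\text{if $F$ is totally imaginary,}\\
\dim M^-&\text{if $F=\Q$.}
\end{cases}
\end{equation}
Here $M^{\pm}$ are the eigenspaces of a fixed complex conjugation.

\medskip

{\em Kummer theory} (\cite{NSW}, VIII.3). For a number field $L\subset\Q_T$, there are natural exact sequences
$$0\to\cO_{L,T}^*\otimes\Z/p^k\to H^1(G_{L,T},\mu_{p^k})\to\Cl(\cO_{L,T})[p^k]\to0.$$
The units are finitely generated and the class group is finite. So the middle term is finite, and in the limit
\begin{equation}\tag{K}
H^1(G_{L,T},\Q_p(1))\simeq\cO_{L,T}^*\otimes\Q_p.
\end{equation}

{\em The unit theorem.} Suppose $L/F$ is Galois, with group $\Delta$ and decomposition groups $\Delta_v$. Dirichlet's map $\epsilon\mapsto(\log|\epsilon|_w)_w$ embeds $\cO_{L,T}^*\otimes\mathbb{R}$ in the permutation representation on the places $w$ of $L$ above $T$. Since multiplicities are determined by characters, there is also an embedding of $\Q[\Delta]$-modules
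\begin{equation}\tag{U}
\cO_{L,T}^*\otimes\Q\hookrightarrow\bigoplus_{v|T}\Q[\Delta/\Delta_v],
\end{equation}
where $v$ runs over the finite and infinite places of $F$ above $T$.

\medskip

From now on, let $F=\Q(J[p])$. This field lies in $\Q_T$ because $J$ has good reduction outside $S$. It contains $\mu_p$ by the Weil pairing, so it is totally imaginary, with $s=\frac12[F:\Q]$ infinite places. Denote by $\kappa$ the $p$-adic cyclotomic character of $G_{F,T}$.

\begin{lem}
The restriction of $V$ to $G_{F,T}$ is a direct sum of characters
$$\chi_1,\ldots,\chi_{2g}:G_{F,T}\to1+p\Z_p,$$
which can be numbered so that $\chi_1\chi_2=\kappa$.
\end{lem}

{\em Proof.} The algebra $\prod_iK_i\otimes\Q_p\simeq\Q_p^{2g}$ acts faithfully on $V$, so its idempotents split $V$ into $2g$ lines. The endomorphisms of $J_{\bar\Q}$ are defined over a number field. Hence every $\sigma\in G_{F,T}$ has a power $\sigma^m$, $m\geq1$, that preserves each line. On $T_pJ$ we have $\sigma\equiv1\bmod p$, and $p$ is odd, so
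$$\sigma=\exp(m^{-1}\log\sigma^m).$$
Thus $\sigma$ itself preserves each line, and its eigenvalues lie in $1+p\Z_p$. The Weil pairing $V\times V\to\Q_p(1)$ is alternating and non-degenerate, so it pairs the first line non-trivially with another one, which we call the second. $\Box$

\medskip

Put $u=1+p$ and write $\chi_i=u^{\ell_i}$, with homomorphisms $\ell_i:G_{F,T}\to\Z_p$. They need not be linearly independent. Let $\Lambda=\Z_p[[t_1,\ldots,t_{2g}]]$, with maximal ideal $\fm$, and define
$$\Psi=\prod_{i=1}^{2g}(1+t_i)^{\ell_i}:G_{F,T}\to1+\fm.$$
By a {\em point} we mean an $x\in\bar\Q_p^{2g}$ with $|x_i|<1$ for all $i$. Evaluating $\Psi$ at $x$ gives a character $\psi_x$ with values in $E=\Q_p(x_1,\ldots,x_{2g})$, and we set
$$h^i(\psi_x)=\dim_EH^i(G_{F,T},E(\psi_x)).$$

\begin{lem}
There are an integer $d$ and a matrix $\Theta$ over $\Lambda$, with $d$ columns and possibly infinitely many rows, such that for every point $x$,
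$$h^2(\psi_x)=d-1-s-\rank\Theta(x).$$
\end{lem}

{\em Proof.} Since $\mu_p\subset F$, Kummer theory shows that $\Hom(G_{F,T},\Z/p)$ is finite. The maximal pro-$p$ quotient of $G_{F,T}$ therefore has the form $\Phi/N$, where $\Phi$ is a free pro-$p$ group on finitely many generators $\gamma_1,\ldots,\gamma_d$. The $\ell_i$ factor through this quotient, so we may view $\Psi$ as a character of $\Phi$.

Let $e_1,\ldots,e_d$ be the standard basis of $\Lambda^d$. As $\Lambda^d\rtimes(1+\fm)$ is a pro-$p$ group, the assignment $\gamma_j\mapsto(e_j,\Psi(\gamma_j))$ extends to a homomorphism on $\Phi$. Its first component is a map $\partial:\Phi\to\Lambda^d$ with
$$\partial(\sigma\tau)=\partial(\sigma)+\Psi(\sigma)\partial(\tau),\qquad\partial(\gamma_j)=e_j.$$
Let $\Theta$ be the matrix whose rows are the $\partial(\nu)$ for $\nu\in N$.

If $c:G_{F,T}\to E(\psi_x)$ is a cocycle, then by compactness the homomorphism $(c,\psi_x)$ takes values in one of the pro-$p$ groups $p^{-k}\cO_E\rtimes(1+\fm_E)$. So $c$ factors through $\Phi/N$. Cocycles on $G_{F,T}$ are therefore the same as cocycles on $\Phi$ that vanish on $N$. A cocycle on $\Phi$ is determined by its vector $y\in E^d$ of values on the generators, and every $y$ occurs, namely for the cocycle
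$$\sigma\mapsto\partial(\sigma)(x)\cdot y.$$
This vanishes on $N$ exactly when $\Theta(x)y=0$. Hence the cocycles on $G_{F,T}$ form a space of dimension $d-\rank\Theta(x)$. The coboundaries have dimension $1-h^0(\psi_x)$, so
$$h^1(\psi_x)-h^0(\psi_x)=d-1-\rank\Theta(x).$$
Now apply (EC). $\Box$

\begin{lem}
There is a point $z$ with $h^2(\psi_z)=0$.
\end{lem}

{\em Proof.} Put $\ell=\ell_1+\ell_2$, so that $\kappa=u^\ell$. For a finite place $v$, the field $F_v$ contains only finitely many roots of unity, so $\ell$ is non-zero on the decomposition group at $v$. We can therefore choose a root of unity $\zeta$, of large $p$-power order, such that $\eta=\zeta^\ell$ is non-trivial on the decomposition group at each finite $v|T$. Take
$$z=(u\zeta-1,\ u\zeta-1,\ 0,\ldots,0).$$
Then $\psi_z=\kappa\eta$ and $E=\Q_p(\zeta)$.

Let $L/F$ be the finite extension cut out by $\eta$, and $\Delta$ its Galois group. Restriction to $L$ and (K) give
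$$H^1(G_{F,T},E(\kappa\eta))\simeq\bigl(\cO_{L,T}^*\otimes E(\eta)\bigr)^\Delta.$$
By (U), the dimension of this space is at most the number of places $v|T$ for which $\eta$ is trivial on $\Delta_v$. These are exactly the $s$ infinite places. So $h^1(\psi_z)\leq s$, and (EC) gives
$$h^2(\psi_z)=h^1(\psi_z)-h^0(\psi_z)-s\leq0.\qquad\Box$$

\begin{cor}
We have $h^2(\psi_x)\leq d$ at every point $x$. Moreover, there is a non-zero $f\in\Lambda$ such that $h^2(\psi_x)=0$ whenever $f(x)\neq0$.
\end{cor}

{\em Proof.} The first assertion is clear from lemma 1.2. By the two lemmas, $\Theta(z)$ has rank $k=d-1-s$. Let $f$ be a $k\times k$ minor of $\Theta$ with $f(z)\neq0$, taking $f=1$ if $k=0$. If $f(x)\neq0$, then $\rank\Theta(x)\geq k$, and so $h^2(\psi_x)=0$. $\Box$

\section{Preliminaries on dimensions}

We first count the zeros of a power series on a grid.

\begin{lem}
For every non-zero $f\in\Z_p[[t_1,\ldots,t_r]]$ there is a constant $C$ with the following property. If $\Sigma\subset p\Z_p$ has $m\geq1$ elements, then $f$ has at most $Cm^{r-1}$ zeros in $\Sigma^r$.
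\end{lem}

{\em Proof.} After dividing by a power of $p$, we may assume that the reduction $\bar f$ of $f$ modulo $p$ is non-zero. Let $t^\beta$ be the lexicographically least monomial occurring in $\bar f$, and put $C=\sum_i\beta_i$.

Let $Y$ be the set of zeros in $\Sigma^r$, and let $\Omega$ be the image of the evaluation map
$$\Z_p[[t_1,\ldots,t_r]]\to\Z_p^Y.$$
By Lagrange interpolation, $\Omega$ contains a non-zero multiple of each standard basis vector. So it is free of rank $|Y|$. The kernel of the evaluation map contains $f$ and the polynomials $\prod_{a\in\Sigma}(t_i-a)$, which reduce to $t_i^m$. Hence
$$|Y|=\dim_{\F_p}\Omega/p\Omega\leq\dim_{\F_p}R/\bar fR,\qquad R=\F_p[t_1,\ldots,t_r]/(t_1^m,\ldots,t_r^m).$$
Of the $m^r$ multi-indices $\alpha\in\{0,\ldots,m-1\}^r$, all but at most $Cm^{r-1}$ satisfy $\alpha_i+\beta_i<m$ for every $i$. For these $\alpha$, the elements $t^\alpha\bar f$ of $R$ have distinct least monomials $t^{\alpha+\beta}$, and so are linearly independent. As $\dim R=m^r$, we get $\dim R/\bar fR\leq Cm^{r-1}$. $\Box$

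\medskip

The theorem needs only the following standard fact about $W$.

\begin{lem}
For $n\geq2$, the iterated bracket induces a $G_T$-equivariant surjection
$$\Sym^{n-2}V\otimes\wedge^2V\to Z_n.$$
\end{lem}

{\em Proof.} The graded Lie algebra $\bigoplus_nZ_n$ is generated by $V$. So the equivariant map
$$v_1\otimes\cdots\otimes v_n\mapsto[v_1,[v_2,\ldots,[v_{n-1},v_n]\ldots]]$$
from $V^{\otimes n}$ to $Z_n$ is onto. It is alternating in the last two arguments. It is symmetric in the others because $[W^2,W^2]=1$ gives
$$[v,[v',w]]-[v',[v,w]]=[[v,v'],w]=0$$
for $v,v'\in V$ and $w\in Z_k$ with $k\geq2$. $\Box$

\medskip

The next two lemmas are used only for corollary 0.2. They say that $W_n$ is large, and that complex conjugation acts by $-1$ on at most about half of it.

\begin{lem}
For $n\geq2$ we have $\dim Z_n\geq\dim\Sym^{n-2}V$. Consequently,
$$\dim W_n\geq\binom{n-2+2g}{2g}.$$
\end{lem}

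{\em Proof.} The group $U$ is the $\Q_p$-pro-unipotent completion of
$$\pi_1(X(\C),b)=\Bigl\langle a_1,b_1,\ldots,a_g,b_g\ \Bigm|\ \prod_i[a_i,b_i]=1\Bigr\rangle$$
(\cite{HM}, appendix A). Let $A$ be the quotient of $\Q_p[x_1,y_1,\ldots,x_g,y_g]$ by all monomials of degree $n+1$, and let $I$ be its maximal ideal. The maps $w\mapsto\lambda w+\mu$ of $A$, with $\lambda\in1+I$ and $\mu\in I$, form a metabelian unipotent algebraic group $H$ over $\Q_p$. The commutator of $(\lambda,\mu)$ and $(\lambda',\mu')$ is the translation by
$$(\lambda-1)\mu'-(\lambda'-1)\mu.$$
In particular, for $k\geq2$ the group $H^k$ consists of translations by elements of $I^k$, and $H^{n+1}=1$.

Using $g\geq2$, put $(\mu_1,\ldots,\mu_g)=(x_2,-x_1,0,\ldots,0)$, and send
$$a_i\mapsto(1+x_i,0),\qquad b_i\mapsto(1+y_i,\mu_i).$$
The relation is respected because $\sum_ix_i\mu_i=0$. We thus obtain a homomorphism of algebraic groups $W_n\to H$, which restricts to a linear map $Z_n\to I^n$. Now $[a_1,b_1]$ goes to the translation by $x_1x_2$, and taking the commutator of $a_i$ or $b_i$ with a translation multiplies it by $x_i$ or $y_i$. So the image of $Z_n$ contains $x_1x_2$ times every monomial of degree $n-2$. This proves the first inequality, and the second follows by summation. $\Box$

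\begin{lem}
We have
$$\sum_{i=1}^n\dim Z_i^-\leq\tfrac12\dim W_n+O(n^{2g-1}).$$
\end{lem}

{\em Proof.} Complex conjugation acts by $-1$ on the values of the Weil pairing, so there is a non-zero $v\in V^-$. For $i\geq3$, the map $[v,\cdot\,]:Z_{i-1}\to Z_i$ interchanges the two signs. By lemma 2.2, its cokernel is a quotient of $\Sym^{i-2}(V/\Q_pv)\otimes\wedge^2V$, which has dimension $O(i^{2g-2})$. Hence
$$\dim Z_i^-\leq\dim Z_{i-1}^++O(i^{2g-2}).$$
Add $\dim Z_i^-$ to both sides and sum over $3\leq i\leq n$. $\Box$

\section{Proofs}

{\em Proof of theorem 0.1.} For $\alpha\in\Z_{\geq0}^{2g}$, write $|\alpha|=\sum_j\alpha_j$ and $\chi^\alpha=\prod_j\chi_j^{\alpha_j}$. By lemma 1.1, the restriction of $\Sym^{i-2}V\otimes\wedge^2V$ to $G_{F,T}$ is a direct sum of characters $\chi^\alpha$ with $|\alpha|=i$, each multi-index being used at most $\binom{2g}{2}$ times. This representation is semisimple, so by lemma 2.2 it has $Z_i$ as a direct summand for $i\geq2$. Also $Z_1=\bigoplus_{|\alpha|=1}\chi^\alpha$. Restriction to an open subgroup is injective on cohomology with coefficients in a $\Q_p$-vector space, and therefore
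$$\sum_{i=1}^n\dim H^2(G_T,Z_i)\leq\binom{2g}{2}\sum_{|\alpha|\leq n}h^2(\chi^\alpha).$$

Now $\chi^\alpha=\psi_x$ for
$$x=(u^{\alpha_1}-1,\ldots,u^{\alpha_{2g}}-1).$$
Distinct multi-indices with $|\alpha|\leq n$ give distinct points of $\Sigma^{2g}$, where
$$\Sigma=\{u^k-1\mid0\leq k\leq n\}\subset p\Z_p.$$
This is so even when they give the same character. By corollary 1.4, each term $h^2(\chi^\alpha)$ is at most $d$, and vanishes unless $f(x)=0$. By lemma 2.1, at most $C(n+1)^{2g-1}$ terms remain. Hence
$$\sum_{i=1}^n\dim H^2(G_T,Z_i)\leq\binom{2g}{2}dC(n+1)^{2g-1},$$
and we may take $B=2^{2g-1}\binom{2g}{2}dC$. $\Box$

\medskip

{\bf Remark:} The splitting condition on $p$ can be removed by changing the family. Take $F=\Q(J[p^2])$, and let $\cO$ be the ring of integers of a finite extension of $\Q_p$ that splits every $K_i$. After extending scalars, the proof of lemma 1.1 gives characters $\chi_i$ with values in $1+p^2\cO$ and $\chi_1\chi_2=\kappa$. Write $\kappa=u^\ell$ and use
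$$\Psi=(1+t_1)^\ell\prod_{i\geq2}\exp(t_i\,p^{-1}\log\chi_i),$$
which takes values in $\cO[[t_1,\ldots,t_{2g}]]$. Then $\kappa\eta$ occurs at $(u\zeta-1,0,\ldots,0)$, and $\chi^\alpha$ occurs at
$$(u^{\alpha_1}-1,\ p(\alpha_2-\alpha_1),\ p\alpha_3,\ldots,p\alpha_{2g}).$$
For $|\alpha|\leq n$ these points are distinct, and their coordinates lie in a subset of $p\Z_p$ with at most $3n+2$ elements. The rest of the proof is unchanged, with $\cO$ as the coefficient ring and reduction modulo a uniformizer in lemma 2.1.

\medskip

{\em Proof of corollary 0.2.} Since $Z_i$ is pure of weight $-i$, we have $H^0(G_T,Z_i)=0$. By \cite{kim1}, proposition 2 and its proof, $H^1(G_T,W_i)$ is then an affine variety, and it is a torsor under $H^1(G_T,Z_i)$ over a subvariety of $H^1(G_T,W_{i-1})$. Together with (EC), this gives
$$\dim H^1_f(G,W_n)\leq\sum_{i=1}^n\dim H^1(G_T,Z_i)=\sum_{i=1}^n\bigl(\dim Z_i^-+\dim H^2(G_T,Z_i)\bigr).$$
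So by lemma 2.4 and theorem 0.1,
\begin{equation}\tag{$*$}
\dim H^1_f(G,W_n)\leq\tfrac12\dim W_n+O(n^{2g-1}).
\end{equation}

On the De Rham side we use the following standard facts (\cite{deligne}, \cite{hain}, \cite{wojtkowiak}). The De Rham fundamental group and its Hodge filtration are defined over $\Q$, and over $\C$ the group becomes the unipotent completion of $\pi_1(X(\C),b)$. In particular $\dim W_n^{DR}=\dim W_n$. The filtration on $\Lie W_n^{DR}$ comes from a mixed Hodge structure for which the bracket is a morphism, and $F^0W_n^{DR}$ is the subgroup with Lie algebra $F^0\Lie W_n^{DR}$. On the abelianization $V^{DR}=H^1_{DR}(X_{\Q_p})^*$ we have $F^1=0$ and $\dim F^0=g$.

The proof of lemma 2.2 applies equally to the graded pieces $Z_i^{DR}$, and $F^0$ is an exact functor on mixed Hodge structures. So for $i\geq2$, the space $F^0Z_i^{DR}$ is a quotient of
$$F^0\bigl(\Sym^{i-2}V^{DR}\otimes\wedge^2V^{DR}\bigr)=\Sym^{i-2}(F^0V^{DR})\otimes\wedge^2(F^0V^{DR}),$$
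which has dimension $O(i^{g-1})$. Summing over $i$, we find
$$\dim W_n^{DR}/F^0=\dim W_n-O(n^g).$$
Subtracting $(*)$ gives
$$\dim W_n^{DR}/F^0-\dim H^1_f(G,W_n)\geq\tfrac12\dim W_n-O(n^{2g-1}).$$
By lemma 2.3, $\dim W_n\geq(n-2)^{2g}/(2g)!$, so the right side is positive for all large $n$. $\Box$

\medskip

{\em Proof of corollary 0.3.} This is Kim's argument. The unipotent Albanese maps form a commutative diagram
$$\begin{array}{ccc}
X(\Q)&\longrightarrow&X(\Q_p)\\[2pt]
\downarrow&&\downarrow\\[2pt]
H^1_f(G,W_n)&\longrightarrow&W_n^{DR}/F^0
\end{array}$$
whose bottom arrow is algebraic (\cite{kim2}, section 2; see \cite{EH}, section 5, for the passage to the quotient $W_n$). On each residue disk, the right-hand map is given by convergent power series and has Zariski dense image. Indeed, \cite{kim2}, theorem 1, says this for the map to $U_n^{DR}/F^0$, where $U_n=U/U^{n+1}$, and that space surjects onto $W_n^{DR}/F^0$.

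Choose $n$ as in corollary 0.2. Then some non-zero regular function on the affine space $W_n^{DR}/F^0$ vanishes on the image of the Selmer variety. Its pull-back to a residue disk is a non-zero convergent power series, which vanishes at the rational points of the disk. Such a series has finitely many zeros in $p\Z_p$, and $X(\Q_p)$ is the union of finitely many residue disks. $\Box$

\end{document}
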